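\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathscr C}
\newcommand{\Rap}{\mathscr R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Changes of variables in phase space]{Changes of variables in phase
space and the endomorphisms of the Sj\"ostrand algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beurling--Helson theorems in which the change of variables is
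replaced by an arbitrary operator, characters by time-frequency shifts,
and the Wiener algebra by the Weyl operators with symbols in
$M^{\infty,q}$. Every projective unitary representation of $\R^a$ or
$\Z^a$ whose symbols are bounded in $M^{\infty,q}$, $q<2$, splits into
parts which cross phase space with constant velocity. We deduce that
every automorphism of the Sj\"ostrand algebra is the product of an inner
and a metaplectic one, and we find the form of all bounded non-degenerate
endomorphisms. On the line these are classified completely. Up to inner
automorphisms they correspond to the finite families of invertible real
$2\times2$ matrices with $\sum|\det A_j|^{-1}=1$ and
$\sum\sgn\det A_j=1$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine which operators act as admissible
changes of variables in phase space, when admissibility is measured by
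modulation spaces. We assume no smoothness, no integral representation
and no underlying point transformation. We show that a linear map always
emerges, and we use this to find all automorphisms of the algebra of
pseudo-differential operators with symbols in $M^{\infty,1}$.

The model for such results is the theorem of Beurling and Helson
\cite{BH}: if the functions $e^{it\varphi}$ stay bounded in the Wiener
algebra, then $\varphi$ is affine. It solves L\'evy's problem on the
endomorphisms of that algebra, and Cohen \cite{Co} extended the solution
to all commutative group algebras. For $C^1$ maps there is a similar
rigidity in Fourier Lebesgue spaces \cite{LO}, in modulation spaces
\cite{Ok} and, by the work of Ruzhansky, Sugimoto, Toft and Tomita
\cite{RSTT}, in Wiener amalgam spaces. The last paper treats canonical
transforms, that is, changes of the frequency variable, on an equal
footing with changes of the space variable. It also shows that certain
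piecewise linear maps act on $M^{p,q}$ when $1<p,q<\infty$. Later work
measured the loss of derivatives for Fourier integral operators
\cite{CNR,Ni} and the growth of the norms of $e^{it\varphi}$ (see
\cite{Sa} and its references). Kahane's conjecture on this growth was
recently proved by Ohrysko \cite{Oh}.

All these results start from a given map or phase function. Modulation
spaces, however, live on phase space, where changes of $x$ and changes of
$\xi$ are only two special kinds of transformation. The Beurling--Helson
hypothesis has a natural form there. If $U$ is composition with $\psi$,
then $e^{it\cdot\psi}$ is the conjugate by $U$ of the modulation
$e^{it\cdot x}$. We therefore let $U$ be any operator and conjugate all
time-frequency shifts by it. We measure the result in the Sj\"ostrand
class $M^{\infty,1}$, the non-commutative counterpart of the Wiener
algebra \cite{Sj,Gr}, or more generally in $M^{\infty,q}$.

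Theorem \ref{TH:main} is the basic rigidity statement, and it contains
the classical theorem as its commutative case. In Theorem \ref{TH:one} we
deduce that $U$ is concentrated along a linear map. For $q=1$ this map is
symplectic, while for $1<q<2$ it can be any volume preserving linear map.
Theorem \ref{TH:aut} gives the automorphism group of the Sj\"ostrand
algebra. Theorems \ref{TH:end} and \ref{TH:line} treat the analogue of
L\'evy's problem. Here a new phenomenon appears: an endomorphism may have
several linear parts, none of them symplectic, which are tied together by
a density identity and an index identity.

The closest earlier work that we know is that of Cordero, Gr\"ochenig,
Nicola and Rodino \cite{CGNR2}. They introduced the generalised
metaplectic operators, which are the products of a Sj\"ostrand operator
and a metaplectic one. The invertible ones clearly induce automorphisms,
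and Theorem \ref{TH:aut} is the converse. It is akin to the theorem of
Duistermaat and Singer \cite{DS} on classical pseudo-differential
operators, and to the rigidity of Roe algebras \cite{SpW}. The answer is
different, however. In those settings, and for the smooth class
$S^0_{0,0}$ (cf.\ \cite{CGNR1}), genuinely non-linear maps induce
automorphisms. We are not aware of an earlier description of the
automorphisms or endomorphisms of the Sj\"ostrand algebra.

Several ideas in the proofs have a history. Exact additive relations
already occur in Kahane's proof of the Beurling--Helson theorem
\cite{Ka}. Our spectral analysis of correlations resembles that of
cocycles in \cite{MS}, and the appendix ends with the majority argument
of \cite{BLR}. The index identity comes from a commutator computation of
the kind used for the Balian--Low theorem \cite{Ba} and for the quantum
Hall effect \cite{BES}. One step of the constructions is a variant of the
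Wilson basis \cite{DJJ}.

The results are stated in Section 2, and Section 3 collects the facts
that we use. Section 4 contains the proofs of the rigidity statements,
and Section 5 the constructions. A lemma on measurable maps is proved in
the appendix.

\section{Results}

For $z=(x,\xi)\in\R^{2n}$ let
$$
\pi(z)f(y)=e^{i\xi\cdot(y-x/2)}f(y-x).
$$
Let $g$ be the multiple of $e^{-|y|^2/2}$ which is positive and has norm
one in $L^2=L^2(\R^n)$, and put $g_z=\pi(z)g$. Lebesgue measure on
$\R^{2n}$ is always divided by $(2\pi)^n$. For a bounded operator $T$ on
$L^2$ and $A\in GL(2n,\R)$ we set
$$
N_AT(h)=\sup_z|\scal{Tg_z}{g_{Az+h}}|,\qquad
\|T\|_{A,q}=\|N_AT\|_{L^q}.
$$
This norm measures how well $T$ is concentrated along the graph of $A$.
We write $\|T\|_q$ for $\|T\|_{I,q}$. It is equivalent to the
$M^{\infty,q}(\R^{2n})$ norm of the Weyl symbol of $T$ (see \cite{Gr}).
Let
$$
\C_A=\{T:\|T\|_{A,1}<\infty\},\qquad \C=\C_I .
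$$
Thus $\C$ is the Sj\"ostrand algebra.

Let $G$ be $\R^a$ or $\Z^a$. A \emph{projective representation} of $G$ is
a strongly continuous family of bounded operators with $\rho(0)=I$ and
$\rho(s)\rho(t)=c(s,t)\rho(s+t)$, where $|c(s,t)|=1$.

\begin{defn}
Fix $q\in[1,2)$ and let $A:\R^a\to\R^{2n}$ be linear. A vector $f\in L^2$
\emph{travels with velocity $A$} if the function
$$
H_f(h)=\sup_{t\in G}|\scal{\rho(t)f}{g_{At+h}}|
$$
belongs to $L^q(\R^{2n})$. The closure of the space of such vectors is
denoted by $\Hh_A$.
\end{defn}

Such a vector moves along a straight line in phase space and never
spreads.

\begin{thm}\label{TH:main}
Let $1\le q<2$, and let $\rho$ be a projective unitary representation of
$G$ on $L^2$ such that $K=\sup_t\|\rho(t)\|_q<\infty$. Then the spaces
$\Hh_A$ are invariant under $\rho$ and mutually orthogonal, and
$$
L^2=\bigoplus_A\Hh_A .
$$
If $q=1$, then at most $K$ of them are non-zero, and the orthogonal
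projections onto them belong to $\C$.
\end{thm}

The range $q<2$ is sharp. The classical theorem is the case in which
$\rho$ consists of multiplication operators. Both points are explained in
Remark \ref{rem:classical}.

Next we turn to single operators. For symplectic $A$ we denote by
$\mu(A)$ a corresponding metaplectic operator.

\begin{thm}\label{TH:one}
Let $1\le q<2$. For a bounded invertible operator $U$ on $L^2$ consider
the condition
\begin{equation}\label{EQ:BH}
\sup_{z\in\R^{2n}}\|U\pi(z)U^{-1}\|_q<\infty .
\end{equation}
Then the following is true:
\begin{itemize}
\item[(i)] if $U$ is unitary and satisfies \eqref{EQ:BH}, then there is a
unique matrix $A$ with $\|U\|_{A,q}<\infty$, and $|\det A|=1$;
\item[(ii)] for $q=1$, condition \eqref{EQ:BH} holds if and only if
$U=W\mu(A)$, where $A$ is symplectic and $W$ is invertible in $\C$;
\item[(iii)] for $1<q<2$, every $A$ with $|\det A|=1$ occurs in
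{\rm(i)}.
\end{itemize}
\end{thm}

In the next result no continuity is assumed, and the automorphism need
not respect adjoints.

\begin{thm}\label{TH:aut}
Every algebra automorphism of $\C$ has the form
$$
T\mapsto W\mu(A)\,T\,\mu(A)^{-1}W^{-1},
$$
where $W$ is invertible in $\C$ and the symplectic matrix $A$ is uniquely
determined. Hence the outer automorphism group of $\C$ is $Sp(2n,\R)$.
\end{thm}

We call an endomorphism $\alpha$ of $\C$ \emph{non-degenerate} if the
ranges of the operators $\alpha(T)$, with $T\in\C$ of rank one, span a
dense subspace of $L^2$. This plays the role of normality for von Neumann
algebras. Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

\begin{thm}\label{TH:end}
The bounded non-degenerate endomorphisms of $\C$ are exactly the maps
\begin{equation}\label{EQ:end}
\alpha(T)=W\Big(\sum_{j=1}^NU_jTU_j^*\Big)W^{-1},
\end{equation}
where $N<\infty$, $W$ is invertible in $\C$, and $U_j\in\C_{A_j}$ satisfy
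\begin{equation}\label{EQ:cuntz}
U_i^*U_j=\delta_{ij}I,\qquad \sum_{j=1}^NU_jU_j^*=I .
\end{equation}
The unordered family $(A_1,\dots,A_N)$ is a complete invariant of
$\alpha$ modulo inner automorphisms. It satisfies
\begin{equation}\label{EQ:index}
\sum_{j=1}^N\frac1{|\det A_j|}=1,\qquad
\sum_{j=1}^N\frac{A_jJA_j^{t}}{|\det A_j|}=J .
\end{equation}
\end{thm}

On the line $AJA^t=(\det A)J$, and there are no further restrictions.

\begin{thm}\label{TH:line}
Let $n=1$. Matrices $A_1,\dots,A_N\in GL(2,\R)$ arise from an
endomorphism \eqref{EQ:end} if and only if
$$
\sum_{j=1}^N\frac1{|\det A_j|}=1\qquad\text{and}\qquad
\sum_{j=1}^N\sgn\det A_j=1 .
$$
\end{thm}

In particular $N$ must be odd, and there are proper unital endomorphisms,
for instance with determinants $3,3,-3$. For $n\ge2$ we do not determine
which families with $N>1$ occur. We expect further conditions, coming
from higher Chern classes.

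\section{Preliminaries}

We refer to \cite{Fo} for the Weyl calculus. We have
$$
\pi(z)\pi(w)=e^{i\sigma(z,w)/2}\pi(z+w),
$$
where $\sigma$ is the symplectic form. Put
$$
\V f(w)=\scal f{g_w},\qquad \gamma(w)=\V g(w)=e^{-|w|^2/4}.
$$
The map $\V$ is an isometry into $L^2(\R^{2n})$, and
$f=\int\V f(w)g_w\,dw$. The space $M^1$ consists of all $f$ with
$\V f\in L^1$. The inversion formula gives
\begin{equation}\label{EQ:conv}
|\V(Tf)|\le (N_IT)*|\V f|,\qquad\text{in particular}\quad
|\V f|\le\gamma*|\V f| .
\end{equation}
On phase space we write $\widehat p(\zeta)=\int p(w)e^{iw\cdot\zeta}dw$.
If $f$ is a unit vector, then $p=|\V f|^2$ is a probability density. It
is the convolution of the Wigner distributions of $f$ and $g$, so that
\begin{equation}\label{EQ:husimi}
|\widehat p\,|\le\gamma .
\end{equation}

The inversion formula also gives
\begin{equation}\label{EQ:prod}
\|ST\|_{AB,1}\le\|S\|_{A,1}\|T\|_{B,1},\qquad
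\|T^*\|_{A^{-1},1}=|\det A|^{-1}\|T\|_{A,1}.
\end{equation}
By Fatou's lemma, a weak operator limit of a bounded sequence in $\C$
belongs to $\C$. Let $\Rap_A\subset\C_A$ be the set of all $T$ for which
$N_AT$ decreases rapidly. These operators preserve the Schwartz space.
Their definition does not change if $g$ is replaced by other Schwartz
windows. Since $\mu(A)\pi(z)\mu(A)^*=\pi(Az)$, we have
$\mu(A)\in\Rap_A$.

For $T\in\C_A$ and a bounded function $\chi$ we define the truncation
$$
T_\chi f=\iint\chi(w-Az)\scal{Tg_z}{g_w}\V f(z)\,g_w\,dz\,dw .
$$
Then $T_1=T$. Schur's test and $\|\gamma\|_{L^1}=2^n$ give
\begin{equation}\label{EQ:trunc}
\|T_\chi\|_{L^2\to L^2}\le|\det A|^{-1/2}\|\chi N_AT\|_{L^1},\qquad
\|T_\chi\|_{A,1}\le4^n\|\chi N_AT\|_{L^1}.
\end{equation}
If $\chi$ has compact support, then $T_\chi\in\Rap_A$. Hence every
element of $\C_A$ is a limit in operator norm of elements of $\Rap_A$.

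We use the Wiener lemma of Sj\"ostrand and Gr\"ochenig \cite{Sj,Gr}. It
says that for each $s\ge0$ the operators with $(1+|h|)^sN_IT(h)\in L^1$
form a Banach algebra, which contains the inverse of each of its elements
that is invertible on $L^2$. By the holomorphic functional calculus, if
$M$ is positive and invertible on $L^2$ and belongs to $\C$ or to
$\Rap_I$, then so do $M^{\pm1/2}$.

A \emph{Weyl system} is a projective representation of $\R^{2n}$ with the
same multiplication law as $\pi$. We need the Stone--von Neumann theorem
in the following form \cite[Chapter 1]{Fo}. If $\rho$ is a unitary Weyl
system, then
$$
\Pi_\rho=\int\gamma(z)\rho(z)\,dz
$$
is an orthogonal projection. Each unit vector $\phi$ in its range defines
an isometry $U_\phi$ by $U_\phi g_z=\rho(z)\phi$. If $(\phi_j)$ is an
orthonormal basis of the range, then the isometries $U_j=U_{\phi_j}$ have
orthogonal ranges and $\rho(z)=\sum_jU_j\pi(z)U_j^*$. The operator
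$\Pi=\Pi_\pi$ is the projection onto $g$.

Finally, $\E$ denotes an average, $Q_L=\Z^a\cap[-L,L]^a$, and $B_R$ is
the ball of radius $R$ about the origin.

\section{Proofs of the rigidity results, and some further remarks}

We begin with the commutative lemma which produces the velocity. We write
$\T=\R/2\pi\Z$.

\begin{lem}\label{LE:line}
Let $m_y\ge0$, $y\in\Z^a$, be functions on $\R^{2n}$ such that
$$
\|m_y\|_{L^1}\le1,\qquad \inf_y\|m_y\|_{L^2}>0,\qquad
|\widehat m_y|\le\gamma .
$$
Assume that $y\mapsto\widehat m_y(\zeta)$ is positive definite for every
$\zeta$. Then there are a linear map $A$ and a number $C$ such that
$$
\liminf_{L\to\infty}\ \E_{y\in Q_L}\int_{|h|\le C}m_y(Ay+h)\,dh>0 .
$$
\end{lem}

\begin{proof}
Write $\widehat m_y(\zeta)=\int_{\T^a}e^{iy\cdot\theta}d\nu_\zeta(\theta)$
with $\nu_\zeta\ge0$, and put
$$
\omega(\zeta,\eta)=\nu_\zeta(\{\eta\})
=\lim_{L\to\infty}\E_{y\in Q_L}\widehat m_y(\zeta)e^{-iy\cdot\eta}.
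$$
This function is upper semicontinuous, because it is the infimum over $L$
of the continuous functions
$\E_{y,y'\in Q_L}\widehat m_{y-y'}(\zeta)e^{-i(y-y')\cdot\eta}$. Wiener's
lemma on atoms, dominated convergence and Plancherel's formula give
$$
\int\sum_\eta\omega(\zeta,\eta)^2\,d\zeta
=\lim_{L\to\infty}\E_{y\in Q_L}\|\widehat m_y\|_{L^2}^2>0 .
$$
So for some $\varepsilon>0$ the closed set $\{\omega\ge\varepsilon\}$
projects onto a set of $\zeta$ of positive measure. By Borel selection
and Lusin's theorem we find a compact set $S$ of positive measure and a
continuous map $\eta:S\to\T^a$ with
$\omega(\zeta,\eta(\zeta))\ge\varepsilon$.

Since $m_y\ge0$ has mass at most one, the Cauchy--Schwarz inequality
gives
\begin{align*}
\Big|\int_S\widehat m_y(\zeta)e^{-iy\cdot\eta(\zeta)}d\zeta\Big|^2
&\le\int m_y(h)\Big|\int_Se^{i(h\cdot\zeta-y\cdot\eta(\zeta))}d\zeta\Big|^2dh\\
&=\iint_{S\times S}\widehat m_y(\zeta-\zeta')
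e^{-iy\cdot(\eta(\zeta)-\eta(\zeta'))}\,d\zeta\,d\zeta' .
\end{align*}
Averaging over $Q_L$ and letting $L\to\infty$, we obtain
$$
(\varepsilon|S|)^2\le\iint_{S\times S}
\omega\big(\zeta-\zeta',\eta(\zeta)-\eta(\zeta')\big)\,d\zeta\,d\zeta' .
$$
For each $\delta$, the function $\omega(\delta,\cdot)$ vanishes outside a
countable set. Hence, for all $\delta$ in a set of positive measure,
$\eta(\cdot+\delta)-\eta(\cdot)$ is constant on a set of positive
measure.

By Lemma A.1 there are a linear map $A:\R^a\to\R^{2n}$ and a set
$S_1\subset S$ of positive measure on which
$\eta(\zeta)=\eta_0+A^t\zeta$. Therefore
$$
\varepsilon|S_1|\le\int_{S_1}\omega(\zeta,\eta(\zeta))\,d\zeta
=\lim_{L\to\infty}\E_{y\in Q_L}e^{-iy\cdot\eta_0}
\int m_y(Ay+h)\,\widehat{1_{S_1}}(h)\,dh .
$$
Choose $C$ so that $|\widehat{1_{S_1}}(h)|\le\varepsilon|S_1|/2$ for
$|h|>C$. Then the lower limit in the statement is at least
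$\varepsilon/2$.
\end{proof}

\begin{prop}\label{PR:travel}
Under the assumptions of Theorem \ref{TH:main}, for each unit vector $f$
there is a travelling vector which is not orthogonal to $f$.
\end{prop}

\begin{proof}
Put $F_t=N_I\rho(t)$, $k_t=|\V(\rho(t)f)|$ and $p_t=k_t^2$. Then
$F_t\le1$ and $\|F_t\|_{L^q}\le K$, so that $\|F_t\|_{L^2}^2\le K^q$. The
function $(t,h)\mapsto F_t(h)$ is lower semicontinuous, hence measurable.

\emph{Step 1: correlations.} Choose $f_1\in M^1$ with
$\|f-f_1\|\le1/32$. By \eqref{EQ:conv} we have $k_t\le k_t'+k_t''$, where
$\|k_t'\|_{L^q}\le K\|\V f_1\|_{L^1}$ and $\|k_t''\|_{L^2}\le1/32$. Where
$k_t\le\delta$ we have
$$
k_t^2\le\delta^{2-q}(2k_t')^q+(2k_t'')^2 .
$$
Since $q<2$, we can fix $\delta>0$ such that
$\int_{k_t\le\delta}k_t^2\le1/64$ for all $t$. The vectors
$$
u_t=\int_{k_t>\delta}\scal{\rho(t)f}{g_w}g_w\,dw
$$
then satisfy $\|u_t\|\le1$ and $\|u_t-\rho(t)f\|\le1/8$. Define
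$$
r_{t,y}(h)=\int p_{t+y}(w+h)\,p_t(w)\,dw .
$$
As $\rho(y)\rho(t)f$ is a unimodular multiple of $\rho(t+y)f$, we get
\begin{equation}\label{EQ:corr}
\frac34\le|\scal{\rho(y)u_t}{u_{t+y}}|
\le\delta^{-2}\int F_y(h)\,r_{t,y}(h)\,dh .
\end{equation}
The point is that $F_y$ does not depend on $t$.

\emph{Step 2: a line along which $f$ is visible.} Each $r_{t,y}$ is a
probability density with
$\widehat r_{t,y}=\widehat p_{t+y}\overline{\widehat p_t}$. By
\eqref{EQ:husimi} these densities are bounded in $L^2$. Choose
$R\to\infty$ along a sequence such that $\E_{t\in Q_R}r_{t,y}$ converges
weakly in $L^2$ for every $y\in\Z^a$, and call the limit $m_y$. Then
$m_y\ge0$, $\|m_y\|_{L^1}\le1$ and $|\widehat m_y|\le\gamma$. By
\eqref{EQ:corr} we have $\|m_y\|_{L^2}\ge\frac34\delta^2K^{-q/2}$.
Moreover, uniformly in $\zeta$,
$$
\sum_{i,j}c_i\overline{c_j}\,\E_{t\in Q_R}\widehat r_{t,y_i-y_j}(\zeta)
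=\E_{t\in Q_R}\Big|\sum_ic_i\,\widehat p_{t+y_i}(\zeta)\Big|^2+O(R^{-1}).
$$
Hence $\sum c_i\overline{c_j}\,\widehat m_{y_i-y_j}\ge0$ almost
everywhere, and everywhere by continuity. So Lemma \ref{LE:line} applies.

It gives $A$, $C$ and $c>0$ such that for every large $L$ there is
$t\in\Z^a$ with
$$
\int p_t(w)\int_{|h|\le C}\E_{y\in Q_L}\,p_{t+y}(w+h+Ay)\,dh\,dw\ge c .
$$
We select $w$ and $h$, and use $p_t\le k_t$. This yields a translate
$Q^L$ of $Q_L$ and a point $b_L$ such that
\begin{equation}\label{EQ:visible}
\E_{y\in Q^L}|\scal{\rho(y)f}{g_{Ay+b_L}}|\ge c_1,
\end{equation}
where $c_1>0$ is independent of $L$. If $G=\R^a$, then replacing $y$ by
$y+s$ changes the modulus in \eqref{EQ:visible} by at most
$\|\rho(s)f-f\|+\|g_{As}-g\|$, which is less than $c_1/2$ for small $s$.
So in that case \eqref{EQ:visible} also holds, with a smaller $c_1$, for
cubes $Q^L\subset\R^a$ of side $2L+2$.

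\emph{Step 3: averaging.} Put
$$
f_L=\E_{y\in Q^L}\,\epsilon_L(y)\,\rho(y)^*g_{Ay+b_L},
$$
where the unimodular factors $\epsilon_L(y)$ are chosen so that
$\scal{f_L}{f}$ equals the left side of \eqref{EQ:visible}. Then
$\|f_L\|\le1$. A subsequence converges weakly to a vector $f_\infty$ with
$\scal{f_\infty}f\ge c_1$. Let
$$
H^L(h)=\E_{y\in Q^L}F_{-y}(h-Ay-b_L),
$$
so that $\|H^L\|_{L^q}\le K$. For fixed $t\in G$,
$$
|\scal{\rho(t)f_L}{g_{At+h}}|
\le\E_{y\in Q^L}F_{t-y}\big(h+A(t-y)-b_L\big)\le H^L(h)+O(|t|/L).
$$
Thus $H_{f_\infty}\le\liminf H^L$ along the subsequence. By Fatou's lemma
$f_\infty$ travels with velocity $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:main}]
If $f$ travels with velocity $A$, then so does $\rho(s)f$, with the
function $H_f(\cdot-As)$. Hence $\Hh_A$ is invariant. The function $H_f$
is bounded, so it also lies in $L^2$. If $f'$ travels with velocity
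$A'\ne A$, then
$$
|\scal f{f'}|=|\scal{\rho(t)f}{\rho(t)f'}|
\le\int H_f(h)H_{f'}\big(h+(A-A')t\big)\,dh ,
$$
and the right side tends to zero as $(A-A')t\to\infty$. So the spaces are
mutually orthogonal. They span $L^2$ by Proposition \ref{PR:travel}.

Now let $q=1$. Let $A_1,\dots,A_N$ be distinct, with $\Hh_{A_j}\ne0$.
Choose $t_0\in\Z^a$ such that the points $A_jt_0$ are distinct. For
$k=1,2,\dots$ put $t=kt_0$ and
$$
\chi_{j,k}(h)=\max\big(0,1-k^{-1/2}|h-A_jt|\big),\qquad
T_{j,k}=\rho(t)_{\chi_{j,k}} .
$$
By definition $T_{j,k}f=\int c(w)g_w\,dw$, where
$$
\big|c-\chi_{j,k}\V(\rho(t)f)\big|
\le F_t*\big(\min(1,k^{-1/2}|\cdot|)\,|\V f|\big).
$$
The right side tends to zero in $L^2$ as $k\to\infty$. If $f$ travels
with velocity $A_i$, then $(\chi_{j,k}-\delta_{ij})\V(\rho(t)f)\to0$ in
$L^2$, by dominated convergence after a shift by $A_it$. Hence
\begin{equation}\label{EQ:proj}
\rho(t)^*T_{j,k}f\to\delta_{ij}f .
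\end{equation}
By \eqref{EQ:trunc} this gives $\liminf_k\int\chi_{j,k}F_t\ge1$ for each
$j$. For large $k$ the supports of $\chi_{1,k},\dots,\chi_{N,k}$ are
disjoint, so $N\le K$.

We may therefore take the $A_j$ to be all the velocities. The operators
$\rho(t)^*T_{j,k}$ are bounded in $\C$, by \eqref{EQ:prod} and
\eqref{EQ:trunc}. By \eqref{EQ:proj} they converge strongly to the
projection onto $\Hh_{A_j}$. So this projection belongs to $\C$.
\end{proof}

\begin{rem}\label{rem:classical}
Let $\varphi:\R^n\to\R^a$ be measurable, and let $\rho(t)$ be
multiplication by $e^{it\cdot\varphi}$. Then $\|\rho(t)\|_q$ is
equivalent to $\|e^{it\cdot\varphi}\|_{M^{\infty,q}}$. If $f\ne0$ travels
with velocity $A$, then the vectors $\pi(At)^*\rho(t)f$ form a relatively
compact set in $L^2$. This forces $At=(0,B^tt)$ for some matrix $B$, and
it forces the image of $|f|^2dx$ under $\varphi(x)-Bx$ to be atomic. So
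some level set $\{\varphi(x)-Bx=c\}$ has positive measure.

Its characteristic function is a limit of averages of
$e^{it\cdot(\varphi-Bx-c)}$. If $q=1$, it therefore belongs to
$M^{\infty,1}$ and is continuous, so that $\varphi$ is affine. This is
the Beurling--Helson theorem. On the other hand, the functions
$e^{it\cos x}$ are bounded in $M^{\infty,2}(\R)$ and admit no travelling
vector. So Theorem \ref{TH:main} fails for $q=2$.
\end{rem}

We next study the isometries which arise from Weyl systems. For an
operator $T$ we put
$$
\tau_R(T)=|B_R|^{-1}\int_{B_R}\scal{Tg_w}{g_w}\,dw .
$$

\begin{lem}\label{LE:density}
If $U$ is an isometry and $N_AU\in L^2$, then
$\tau_R(UU^*)\to|\det A|^{-1}$ as $R\to\infty$.
\end{lem}

\begin{proof}
We have
$$
\tau_R(UU^*)=|B_R|^{-1}\iint1_{B_R}(Az+h)\,
|\scal{Ug_z}{g_{Az+h}}|^2\,dz\,dh .
$$
Replace $1_{B_R}(Az+h)$ by $1_{B_R}(Az)$. The error is at most
$$
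|\det A|^{-1}\int N_AU(h)^2\,\frac{|B_R\triangle(B_R-h)|}{|B_R|}\,dh,
$$
which tends to zero. After the replacement the integral over $h$ is
$\|Ug_z\|^2=1$.
\end{proof}

\begin{prop}\label{PR:weyl}
Let $1\le q<2$, and let $\rho$ be a unitary Weyl system with
$\sup_z\|\rho(z)\|_q<\infty$. Then $\rho(z)=\sum_jU_j\pi(z)U_j^*$, where
the $U_j$ are isometries with orthogonal ranges and
$\|U_j\|_{A_j,q}<\infty$ for some invertible matrices $A_j$. If $q=1$,
then the sum is finite.
\end{prop}

\begin{proof}
If $f$ travels with velocity $A$, then so does $\Pi_\rho f$, because
$$
H_{\Pi_\rho f}(h)\le\int\gamma(z)H_f(h-Az)\,dz .
$$
By Theorem \ref{TH:main} and the Gram--Schmidt process in each
$\Pi_\rho\Hh_A$, the range of $\Pi_\rho$ has an orthonormal basis of
travelling vectors $\phi_j$. Let $A_j$ be their velocities.

Suppose that $A_jz_0=0$ with $z_0\ne0$. The unit vectors
$\rho(sz_0)\phi_j=U_{\phi_j}g_{sz_0}$ tend weakly to zero as
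$s\to\infty$, and their transforms under $\V$ are dominated by
$H_{\phi_j}\in L^2$. This contradicts dominated convergence. So $A_j$ is
invertible, and $U_j=U_{\phi_j}$ satisfies $N_{A_j}U_j=H_{\phi_j}$.

By Lemma \ref{LE:density}, each matrix $A$ occurs at most $|\det A|$
times among the $A_j$. For $q=1$ only finitely many matrices occur.
\end{proof}

\begin{prop}\label{PR:index}
If $U_j\in\C_{A_j}$, $1\le j\le N$, satisfy \eqref{EQ:cuntz}, then
\eqref{EQ:index} holds.
\end{prop}

\begin{proof}
The first identity follows from Lemma \ref{LE:density}.

For the second one we may assume that $U_j\in\Rap_{A_j}$. Indeed,
\eqref{EQ:cuntz} says that the row $(U_1,\dots,U_N)$ is unitary from
$(L^2)^N$ to $L^2$. Approximate it in operator norm by an invertible row
with entries $U_j'\in\Rap_{A_j}$. Then $M=\sum U_j'U_j'^*$ is a positive
invertible element of $\Rap_I$, and the operators
$M^{-1/2}U_j'\in\Rap_{A_j}$ satisfy \eqref{EQ:cuntz}.

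Let $X=(X_1,\dots,X_{2n})$ consist of the multiplications by the
coordinates, followed by the operators $-i\partial$. Then
$[X_k,X_l]=iJ_{kl}$ and $X_kg_w=w_kg_w+\pi(w)X_kg$. All computations
below take place on the Schwartz space. For $U\in\Rap_A$,
\begin{multline*}
\scal{(X_kU-U(AX)_k)g_z}{g_w}=(w-Az)_k\scal{Ug_z}{g_w}\\
+\scal{Ug_z}{\pi(w)X_kg}-\scal{U\pi(z)(AX)_kg}{g_w}.
\end{multline*}
Hence $X_kU-U(AX)_k\in\Rap_A$. It follows that
$$
Y_k=\sum_jU_j(A_jX)_kU_j^*=X_k-S_k\qquad\text{with }S_k\in\Rap_I .
$$
We compute $[Y_k,Y_l]$ from both expressions and get
\begin{equation}\label{EQ:comm}
i\sum_j(A_jJA_j^t)_{kl}\,U_jU_j^*
=iJ_{kl}-[X_k,S_l]-[S_k,X_l]+[S_k,S_l].
\end{equation}
Now apply $\tau_R$. If $S\in\Rap_I$, then $\scal{[X_k,S]g_w}{g_w}$ is a
constant multiple of a partial derivative of the bounded function
$\scal{Sg_w}{g_w}$. So $\tau_R([X_k,S])=O(R^{-1})$. If also
$S'\in\Rap_I$, then
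$$
\tau_R([S,S'])=|B_R|^{-1}\iint\big(1_{B_R}(w)-1_{B_R}(z)\big)
\scal{S'g_w}{g_z}\scal{Sg_z}{g_w}\,dz\,dw\to0 .
$$
Thus \eqref{EQ:comm} and Lemma \ref{LE:density} give the second identity.
\end{proof}

\begin{lem}\label{LE:unitary}
If a Weyl system $\rho$ is bounded in $\C$, then $P\rho P^{-1}$ is
unitary for some invertible $P\in\C$.
\end{lem}

\begin{proof}
The averages $\E_{z\in B_R}\rho(z)^*\rho(z)$ are bounded in $\C$. They
are also uniformly bounded below, since $\rho(z)^{-1}=\rho(-z)$. A weak
limit $M\in\C$ along a sequence $R\to\infty$ is positive and invertible,
and $\rho(z)^*M\rho(z)=M$ for all $z$. Take $P=M^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:one}, {\rm(i)} and {\rm(ii)}]
(i) The Weyl system $\rho=U\pi U^*$ is irreducible. So the sum in
Proposition \ref{PR:weyl} has one term, and $U_1^*U$ commutes with $\pi$
and is a scalar. Hence $\|U\|_{A,q}<\infty$ for some $A$. Lemma
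\ref{LE:density} gives $|\det A|=1$. The matrix is unique because it is
the velocity of $Ug$.

(ii) If $U=W\mu(A)$, then $U\pi(z)U^{-1}=W\pi(Az)W^{-1}$ is bounded in
$\C$. Conversely, assume \eqref{EQ:BH} and take $P$ from Lemma
\ref{LE:unitary}. Then $(PU)^*PU$ commutes with $\pi$, so $PU$ is a
multiple of a unitary operator. By (i) it belongs to some $\C_A$, and $A$
is symplectic by Proposition \ref{PR:index} with $N=1$. Hence
$W=U\mu(A)^*$ belongs to $\C$. It is invertible there by the Wiener
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:end}]
By \eqref{EQ:prod} and \eqref{EQ:cuntz}, formula \eqref{EQ:end} defines a
bounded endomorphism. It is non-degenerate because the vectors $WU_jg_z$
span a dense subspace.

Conversely, let $\alpha$ be bounded and non-degenerate. Then
$\alpha(I)=I$. Put $\rho(z)=\alpha(\pi(z))$, which is bounded in $\C$. By
\eqref{EQ:conv}, the rank one operator $u\mapsto\scal ug f$ has norm at
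most $C\|\V f\|_{L^1}$ in $\C$. So $z\mapsto\pi(z)\Pi$ is bounded and
norm continuous in $\C$. For $T\in\C$ we thus have the Bochner integral
$T\Pi=\int\scal{Tg}{g_z}\pi(z)\Pi\,dz$, and therefore
\begin{equation}\label{EQ:bochner}
\alpha(T\Pi)=\int\scal{Tg}{g_z}\,\rho(z)\alpha(\Pi)\,dz .
\end{equation}
Every rank one operator $T\in\C$ is a multiple of
$T\pi(z)\Pi\pi(w)^*T$ for suitable $z$ and $w$. So the ranges of the
operators $\alpha(T\Pi)$, $T\in\C$, span a dense subspace. By
\eqref{EQ:bochner}, so do the ranges of $\rho(z)\alpha(\Pi)$. On these
ranges $\rho$ is continuous. Hence $\rho$ is a Weyl system.

By Lemma \ref{LE:unitary} we may compose $\alpha$ with an inner
automorphism and assume that $\rho$ is unitary. Take the operators $U_j$
from Proposition \ref{PR:weyl}, and put $\beta(T)=\sum U_jTU_j^*$. Then
$\beta(\pi(z))=\rho(z)$, so \eqref{EQ:bochner} holds for $\beta$ as well.
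Taking $T=I$ in \eqref{EQ:bochner} gives
$\alpha(\Pi)=\Pi_\rho\alpha(\Pi)=\beta(\Pi)\alpha(\Pi)$. Multiplying the
formula for $\beta$ on the right by $\alpha(\Pi)$, we obtain
$$
\beta(T)\alpha(\Pi)=\alpha(T)\alpha(\Pi),\qquad T\in\C .
$$
Applied to $S$ and to $TS$, this shows that $\beta(T)=\alpha(T)$ on the
range of $\alpha(S\Pi)$, for every $S\in\C$. Hence $\alpha=\beta$.

The identities \eqref{EQ:index} follow from Proposition \ref{PR:index}.
For the map \eqref{EQ:end}, the number of indices $j$ with $A_j=A$ is the
dimension of the space of vectors in the range of $\alpha(\Pi)$ which
travel with velocity $A$ under $\alpha\circ\pi$. By \eqref{EQ:conv}, this
dimension does not change under inner automorphisms. Finally, if $(U_j)$
and $(U_j')$ have the same matrices, then $\sum U_j'U_j^*$ is a unitary
element of $\C$ which carries one family to the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:aut}]
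The algebra $\C$ is semisimple. Indeed, if $T$ lies in its radical, then
the self-adjoint operator $T^*T$ has spectrum $\{0\}$. By Johnson's
theorem \cite{Jo}, every automorphism $\alpha$ of a semisimple Banach
algebra is bounded. The closed span of the ranges of $\alpha(T\Pi)$,
$T\in\C$, is non-zero and invariant under $\alpha(\C)=\C$. As $\pi$ is
irreducible, it is $L^2$.

So $\alpha$ has the form \eqref{EQ:end}. The idempotent
$WU_1U_1^*W^{-1}$ commutes with $\alpha(\C)=\C$, whence $N=1$. By
\eqref{EQ:index} the matrix $A=A_1$ is symplectic, and
$U_1\mu(A)^*\in\C$. The uniqueness of $A$ is part of Theorem
\ref{TH:end}.
\end{proof}

\section{Constructions, and endomorphisms on the line}

We need a known fact about lattices \cite{DO}: two lattices of equal
covolume admit a bijection which moves points by a bounded distance. To
see this, join two lattice points if their fundamental cells meet. A
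comparison of volumes verifies Hall's marriage condition on both sides of
this locally finite graph.

\begin{proof}[Proof of Theorem \ref{TH:one}, {\rm(iii)}]
For $\lambda=(k,2\pi l)$ in $\Lambda=\Z^n\times2\pi\Z^n$ let
$e_\lambda(y)=e^{2\pi il\cdot y}1_{k+[0,1]^n}(y)$. These functions form
an orthonormal basis. Put
$$
v(x,\xi)=e^{-|x|}\prod_{i=1}^n(1+|\xi_i|)^{-1}.
$$
This function belongs to $L^r$ for every $r>1$, and it changes by a
bounded factor under bounded shifts. Direct integration gives
$$
|\scal{e_\lambda}{g_w}|\le Cv(w-\lambda),\qquad
|\scal{\pi(z)e_\lambda}{e_{\lambda'}}|\le Cv(\lambda'-\lambda-z).
$$
Let $|\det A|=1$. Choose a bijection $\kappa$ of $\Lambda$ such that
$\kappa(\lambda)-A\lambda$ is bounded, and define
$Ue_\lambda=e_{\kappa(\lambda)}$. Expand in the basis and compare the
sums with integrals. With $v_A=v\circ A^{-1}$ this gives
$$
N_AU\le C\,v_A*v,\qquad
N_I(U\pi(z)U^*)(h)\le C\,(v*v_A*v)(h-Az).
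$$
By Young's inequality both convolutions belong to $L^q$ for every $q>1$.
\end{proof}

For $n=1$ and $A=\operatorname{diag}(1,-1)$ one can take for $U$ the
change of variables which reflects each interval $[k,k+1]$ in its
midpoint. Like the piecewise linear maps of \cite{RSTT}, it is admissible
for $q>1$ but not for $q=1$.

\begin{proof}[Proof of Theorem \ref{TH:line}]
The conditions are necessary by \eqref{EQ:index}. For the converse we use
Hilbert spaces with distinguished vectors, each placed at a point of
$\R^2$. Let $L_A$ be $L^2(\R)$ with $g_z$ placed at $Az$. For a lattice
$\Lambda$, let $\ell^2(\Lambda)$ have its standard basis vectors placed
at the corresponding points. We also allow finite orthogonal sums of
these spaces.

Call an operator between two such spaces \emph{local} if its matrix
coefficients with respect to the distinguished vectors decrease rapidly
with the distance between their places. Products and adjoints of local
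operators are local. Write $\Hh\sim\Hh'$ if there is a bounded invertible
local operator from $\Hh$ to $\Hh'$. This relation is symmetric, by
taking adjoints. It is therefore an equivalence relation, and it is
compatible with sums.

Metaplectic operators show that the class of $L_A$ depends only on
$\det A$. We denote it by $L^\pm_\delta$, where $\pm$ is the sign of
$\det A$ and $\delta=|\det A|^{-1}$. By the fact about lattices, the
class of $\ell^2(\Lambda)$ depends only on the covolume $2\pi/\delta$,
and we denote it by $\ell_\delta$. We claim that
\begin{itemize}
\item[(a)] $\ell_\delta\oplus\ell_{\delta'}\sim\ell_{\delta+\delta'}$;
\item[(b)] $L^\pm_\delta\sim L^\pm_{\delta'}\oplus\ell_{\delta-\delta'}$
for $0<\delta'<\delta$;
\item[(c)] $L^+_\delta\oplus L^-_\delta\sim\ell_{2\delta}$.
\end{itemize}

(a) Use lattices of the form $s\Z\times\Z$. Listed in increasing order,
the disjoint union of $s\Z$ and $s'\Z$ is a bounded perturbation of
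$s''\Z$, where $1/s''=1/s+1/s'$.

(b) By reflecting all places we may take the sign $+$. The Bargmann
transform identifies $L^+_\delta$ with the Fock space
$\mathcal F_\delta$ of entire functions $F$ such that
$F(w)e^{-\delta|w|^2/4}\in L^2$. The vector placed at $w$ becomes, up to
a phase, the normalised reproducing kernel $k_w^\delta$. Let $\Lambda$ be
the square lattice of covolume $2\pi/(\delta-\delta')$. We use two
classical facts \cite{SW,Zh}. First, the Weierstrass sigma function
$\varsigma$ of $\Lambda$ satisfies
$$
|\varsigma(w)|\asymp
e^{(\delta-\delta')|w|^2/4}\operatorname{dist}(w,\Lambda).
$$
Second, $(k^\delta_\lambda)_{\lambda\in\Lambda}$ is a Riesz sequence in
$\mathcal F_\delta$, because the covolume exceeds $2\pi/\delta$.

By the first fact and the mean value property on small annuli,
multiplication by $\varsigma$ is an isomorphism of $\mathcal F_{\delta'}$
onto the subspace of functions in $\mathcal F_\delta$ which vanish on
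$\Lambda$. By the second, the kernels $k_\lambda^\delta$ form a Riesz
basis of the orthogonal complement. So
$$
(F,c)\mapsto\varsigma F+\sum_\lambda c_\lambda k_\lambda^\delta
$$
is invertible from $\mathcal F_{\delta'}\oplus\ell^2(\Lambda)$ to
$\mathcal F_\delta$. It is local, since
$|\scal{\varsigma k_z^{\delta'}}{k_w^\delta}|\le
Ce^{-\delta'|z-w|^2/4}$.

(c) By dilating all places we may take $\delta=1$. We represent $L_1^-$
by $A=\operatorname{diag}(-1,1)$. Let $u_1\in C^\infty(\R)$ be positive
on $(0,1)$ and zero elsewhere, and let $u_2=u_1(\cdot-1/2)$. Write
$u^{k,l}(y)=e^{2\pi ily}u(y-k)$. To the point $(k,2\pi l)$ we attach the
two vectors
$$
(u_1^{k,l},-u_2^{-k,l}),\qquad (u_2^{k,l},u_1^{-k,l})
$$
of $L^+_1\oplus L^-_1$. Their coefficients decrease rapidly away from
that point.

Let $Zf(x,\theta)=\sum_jf(x+j)e^{-ij\theta}$ be the Zak transform. The
map
$$
(f_1,f_2)\mapsto\big(Zf_1(x,\theta),Zf_2(x,-\theta)\big)
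$$
is a multiple of a unitary operator onto
$L^2([0,1]\times[0,2\pi];\mathbb C^2)$. It sends our vectors to
$e^{2\pi ilx}e^{-ik\theta}$ times the columns of
$$
\begin{pmatrix}Zu_1&Zu_2\\-\overline{Zu_2}&\overline{Zu_1}\end{pmatrix}.
$$
This matrix is bounded, and its determinant $|Zu_1|^2+|Zu_2|^2$ is
bounded below. So the vectors form a Riesz basis, and
$L_1^+\oplus L_1^-\sim\ell_1\oplus\ell_1\sim\ell_2$.

Now let $A_1,\dots,A_N$ satisfy the two conditions. Then $N=2k+1$, and
exactly $k$ of the determinants are negative. Fix
$0<\delta<\min_j|\det A_j|^{-1}$. By (a)--(c),
$$
\bigoplus_jL_{A_j}
\sim(L_\delta^+)^{k+1}\oplus(L_\delta^-)^k\oplus\ell_{1-N\delta}
\sim L^+_\delta\oplus\ell_{1-\delta}\sim L_I .
$$
Hence there is an invertible row $(U_1',\dots,U_N')$ with
$U_j'\in\Rap_{A_j}$. Put $M=\sum U_j'U_j'^*\in\C$. Then the operators
$U_j=M^{-1/2}U_j'$ belong to $\C_{A_j}$ and satisfy \eqref{EQ:cuntz}.
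\end{proof}

\section*{Appendix A. Maps with many exact additive relations}

The following lemma was used in the proof of Lemma \ref{LE:line}.

\begin{lemA}
Let $S\subset\R^d$ be compact and let $\eta:S\to\T^a$ be continuous.
Assume that, for all $\delta$ in a set of positive measure,
$\eta(\cdot+\delta)-\eta(\cdot)$ is constant on a subset of
$S\cap(S-\delta)$ of positive measure. Then $\eta$ agrees with an affine
map, modulo $2\pi\Z^a$, on a subset of $S$ of positive measure.
\end{lemA}

\begin{proof}
Extend $\eta$ by zero. For $r=1,\frac12,\frac13,\dots$ let
$\Delta_r(\zeta,\zeta')$ be the proportion of $u\in B_r$ for which
$$
\eta(\zeta+u)-\eta(\zeta)\ne\eta(\zeta'+u)-\eta(\zeta').
$$
Each $\Delta_r$ is a Borel function and satisfies the triangle
inequality. Suppose that $\zeta$ belongs to a level set of
$\eta(\cdot+\delta)-\eta(\cdot)$ and is a density point of it. Then
$\Delta_r(\zeta+\delta,\zeta)\to0$. So $\Delta_r\to0$ on a subset of
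$S\times S$ of positive measure.

By the theorems of Fubini and Egorov there are a point $\zeta_0$ and a
compact set $S'\subset S$ of positive measure on which
$\Delta_r(\cdot,\zeta_0)\to0$ uniformly. After translations we may assume
that $0\in S'$ is a density point of $S'$ and that $\eta(0)=0$. Fix
$\varepsilon<4^{-d}/6$, and choose $r$ such that
$\Delta_r(v,0)\le\varepsilon$ for all $v\in S'$. This means that
$$
\eta(u+v)=\eta(u)+\eta(v)
$$
for all $u\in B_r$ outside a set, depending on $v$, of measure at most
$\varepsilon|B_r|$.

Let $D=S'\cap\overline{B}_{r/8}$, and let $v=v_1-v_2$ with
$v_1,v_2\in D$. We apply the last identity at the point $u-v_2$, once
with $v_1$ and once with $v_2$. This gives
\begin{equation}\tag{A.1}
\eta(u+v)-\eta(u)=\eta(v_1)-\eta(v_2)
\end{equation}
for all $u\in B_{r/2}$ outside a set of measure at most
$2\varepsilon|B_r|$. Hence $\ell(v)=\eta(v_1)-\eta(v_2)$ is well defined
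on $D-D$. It is continuous because its graph is compact.

If $v$, $v'$ and $v+v'$ belong to $D-D$, we use (A.1) for $v$ and $v+v'$
at a point $u\in B_{r/4}$, and for $v'$ at $u+v$. A suitable $u$ exists
since $6\varepsilon|B_r|<|B_{r/4}|$. We get
$\ell(v+v')=\ell(v)+\ell(v')$.

By the theorem of Steinhaus, $D-D$ is a neighbourhood of $0$. So $\ell$
is a continuous local homomorphism, and it is linear near $0$. Finally
$\ell=\eta$ on $D$, and $0$ is a density point of $D$.
\end{proof}

\end{document}
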